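\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{leray}{Leray's alternative}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bes}{B^{-1}_{\infty,\infty}}

\title[A telescoping proof of the Cheskidov--Shvydkoy criterion]
{A telescoping proof of the Cheskidov--Shvydkoy regularity criterion
in $B^{-1}_{\infty,\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheskidov and Shvydkoy proved that a Leray--Hopf solution of the 3D
Navier--Stokes equations is regular if its jumps in $\Bes$ are smaller
than a fixed multiple of the viscosity. We give a one-page proof. The
nonlinear term in the enstrophy balance is estimated by telescoping
$|\nabla u|^3$ along the high-frequency tails of $\nabla u$. This needs
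only the factorization of $x^3-y^3$, Plancherel's theorem and a geometric
series.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Navier--Stokes equations on $\R^3$ with viscosity $\nu>0$:
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0.
\end{equation}
A \emph{Leray--Hopf solution} on $[0,T]$ is a weak solution
$u\in C_{\rm w}([0,T];L^2)\cap L^2(0,T;H^1)$ such that
\[
\|u(t)\|_2^2+2\nu\int_s^t\|\nabla u\|_2^2\,d\tau\le\|u(s)\|_2^2
\]
for almost every $s\in(0,T)$ and all $t\in[s,T]$. It is \emph{regular} on
an interval if $\|u(t)\|_{H^1}$ is finite and continuous there. We prove
the main theorem of \cite{CS}.

\begin{theorem}[Cheskidov--Shvydkoy]\label{main}
There is an absolute constant $c>0$ with the following property. If $u$ is
a Leray--Hopf solution on $[0,T]$ and
\begin{equation}\label{jump}
\limsup_{s\to t-}\|u(t)-u(s)\|_{\Bes}<c\nu
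\qquad\text{for every }t\in(0,T],
\end{equation}
then $u$ is regular on $(0,T]$. In particular, this holds if
$u\in C((0,T];\Bes)$.
\end{theorem}

As in \cite{CS}, the Besov space is the inhomogeneous one, and $u$ itself
is not assumed small.

\subsection*{Known proofs}
The arguments we know for this theorem, or for its small-norm case, are of
four kinds.

\begin{enumerate}
\item Cheskidov and Shvydkoy \cite{CS} write an energy balance for each
dyadic block. They split the flux by a commutator-type identity and
estimate three double sums, to bound a Sobolev norm slightly above
$H^{1/2}$.

\item May \cite{May} had earlier shown that, at a blow-up time, a mild
solution cannot stay $\Bes$-close to a fixed element of the closure of the
Schwartz class. With weak--strong uniqueness this also yields
Theorem~\ref{main}. His proof uses paraproducts and the mapping properties
of the Duhamel operator and the Leray projector in Besov spaces. Hmidi and
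Li \cite{HL} give a short proof of the same type for solutions with small
$\dot B^{-1}_{\infty,\infty}$ norm.

\item Farhat, Gruji\'c and Leitmeyer \cite{FGL} treat the small-norm case
through sparseness of level sets and spatial analyticity. Albritton and
Bradshaw \cite{AB} prove related sparseness criteria without analyticity,
using instead the bilinear estimates of the $L^p$ theory of mild
solutions.

\item Zhang \cite{Z} has the shortest written argument we know, again for
small $\dot B^{-1}_{\infty,\infty}$ norm only. He uses the enstrophy
balance and quotes two cases of the refined Sobolev inequality of
G\'erard, Meyer and Oru \cite{GMO}, which carries the difficulty. That
inequality is usually proved by estimating level sets with a
level-dependent frequency cutoff \cite{Led,BCD}, or by a Hedberg-type
inequality and a maximal theorem \cite{LR}.
\end{enumerate}

\subsection*{What is new}
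The contribution of this note is the proof. All the nonlinear estimates
listed above are replaced by the identity
\begin{equation}\label{idea}
|f|^3=\sum_q\bigl(|f_{\ge q}|^3-|f_{\ge q+1}|^3\bigr),\qquad f=\nabla u,
\end{equation}
where $f_{\ge q}$ is the sum of the dyadic blocks of index at least $q$.
Each term is bounded by one block times the squares of two tails. The
hypothesis controls the block in $L^\infty$, and Plancherel's theorem
controls the tails in $L^2$.

There is therefore a single sum, and there are no frequency interactions
to sort into cases. We use no commutator, paraproduct, maximal function,
level-set estimate or interpolation inequality, and no bound on the heat
semigroup or the pressure. The one result quoted about \eqref{NS} is
Leray's classical blow-up alternative, a form of which is also used in
\cite{CS}.

Two ingredients are borrowed: the use of the enstrophy balance for this
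problem \cite{Z}, and the comparison of $u(t)$ with one fixed smooth field
\cite{May,CS}. Lemma~\ref{cubic} is a variant of the cubic case of the
inequality of \cite{GMO}, but we have not seen it proved by \eqref{idea}.
Telescoping a nonlinear function along the \emph{low}-frequency partial
sums is Meyer's linearization \cite{Mey}. Using the tails is what allows
Plancherel's theorem to finish the estimate.

Section~\ref{s:prelim} fixes notation and Section~\ref{s:proof} contains
the whole proof. Section~\ref{s:more} is a supplement, showing that the
same estimate gives the other criteria of \cite{CS}.

\section{Notation and two classical facts}\label{s:prelim}

Vectors and matrices carry the Euclidean norm, and the Fourier transform
is unitary on $L^2$. Fix a radial $\chi\in C_0^\infty(\{|\xi|<2\})$ with
$0\le\chi\le1$ and $\chi=1$ for $|\xi|\le1$. The dyadic blocks of $f$ and
its Besov norm are defined by
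\begin{gather*}
\widehat{f_{-1}}=\chi\hat f,\qquad
\widehat{f_q}=\bigl(\chi(2^{-q-1}\xi)-\chi(2^{-q}\xi)\bigr)\hat f
\quad(q\ge0),\\
\|f\|_{\Bes}=\sup_{q\ge-1}2^{-q}\|f_q\|_\infty.
\end{gather*}
Another cutoff gives an equivalent norm and affects only the value of $c$.

Let $K$ be the convolution kernel of the multiplier $\chi$, and let
$\lambda=2^{q+2}$. Then $f_q=\lambda^3K(\lambda\,\cdot)*f_q$, which gives
Bernstein's inequalities
\begin{equation}\label{bern}
\|\nabla f_q\|_\infty\le b\,2^q\|f_q\|_\infty,\qquad
\|f_q\|_\infty\le C\,2^{3q/2}\|f_q\|_2,
\end{equation}
with $b=4\|\nabla K\|_1$ and $C=8\|K\|_2$. We shall prove
Theorem~\ref{main} with
\[
c=\frac1{8b}.
\]

\begin{leray}
If a Leray--Hopf solution on $[0,T]$ is not regular on $(0,T]$, then there
are $0<\alpha<\beta\le T$ such that $u\in C^1((\alpha,\beta);H^m)$ for all
$m$, and $\|\nabla u(t)\|_2\to\infty$ as $t\to\beta-$.
\end{leray}

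This is local existence in $H^1$ combined with weak--strong uniqueness;
see \cite{Ler} and \cite[Chapters 6--8]{RRS}. Indeed, for almost every
$\alpha$ we have $u(\alpha)\in H^1$, and the energy inequality holds from
time $\alpha$. Then $u$ agrees with the maximal strong solution starting
from $u(\alpha)$ for as long as both are defined. That solution is smooth
after time $\alpha$, and its enstrophy blows up at its final time $\beta$
if $\beta<\infty$. If $\beta>T$ for all these $\alpha$, then $u$ is
regular on $(0,T]$.

\section{The proof}\label{s:proof}

\begin{lemma}\label{cubic}
Let $f\in H^1(\R^3)$ be vector- or matrix-valued. Suppose that
$\|f_q\|_\infty\le\varepsilon4^q+a_q$ for all $q\ge-1$, where
$\varepsilon,a_q\ge0$ and $A=\sum_qa_q<\infty$. Then
\[
\int|f|^3\,dx\le4\varepsilon\|\nabla f\|_2^2+(3A+\varepsilon)\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $h_q=\sum_{j\ge q}f_j$. Then $h_{-1}=f$ and $h_q-h_{q+1}=f_q$, and
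$\widehat{h_q}=(1-\chi(2^{-q}\xi))\hat f$ for $q\ge0$. By Plancherel's
theorem,
\begin{equation}\label{tails}
\|h_q\|_2^2,\ \|h_{q+1}\|_2^2\le\int_{|\xi|\ge2^q}|\hat f|^2\,d\xi
\qquad(q\ge0).
\end{equation}
In particular $\|h_q\|_2\le\|f\|_2$ for all $q$, and $h_q\to0$ almost
everywhere along a subsequence. For $x,y\ge0$ we have
\[
x^3-y^3=(x-y)(x^2+xy+y^2)\le\tfrac32|x-y|(x^2+y^2).
\]
Take $x=|h_q|$ and $y=|h_{q+1}|$, and sum over $q$. The left side
telescopes, so
\[
|f|^3\le\frac32\sum_{q\ge-1}|f_q|\bigl(|h_q|^2+|h_{q+1}|^2\bigr)
\qquad\text{a.e.}
\]
Insert $|f_q|\le\varepsilon4^q+a_q$ and integrate. Use \eqref{tails} for
the terms $\varepsilon4^q$ with $q\ge0$, and $\|h_q\|_2\le\|f\|_2$ for the
others:
\[
\int|f|^3\,dx\le
3\varepsilon\int\Bigl(\sum_{q\ge0:\ 2^q\le|\xi|}4^q\Bigr)|\hat f|^2\,d\xi
+3\Bigl(A+\frac\varepsilon4\Bigr)\|f\|_2^2.
\]
The geometric sum is at most $\frac43|\xi|^2$, and the lemma follows.
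\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $u$ is not regular, and take $\alpha,\beta$ from Leray's
alternative. By \eqref{jump} at time $\beta$, there is
$s\in(\alpha,\beta)$ such that $\|u(\beta)-u(t)\|_{\Bes}<c\nu$ for all
$t\in[s,\beta)$. For these $t$ we get $\|u(t)-u(s)\|_{\Bes}<2c\nu$. Since
$2bc=\frac14$, \eqref{bern} gives
\begin{equation}\label{blocks}
\|\nabla u_q(t)\|_\infty\le\frac\nu4\,4^q+a_q,
\qquad a_q:=\|\nabla u_q(s)\|_\infty.
\end{equation}
The sum $A=\sum_qa_q$ does not depend on $t$. It is finite because
$a_q\lesssim2^{-q/2}\|u(s)\|_{H^3}$ by \eqref{bern}.

Multiply \eqref{NS} by $-\Delta u$ and integrate by parts. Since
$\nabla\cdot u=0$, the pressure term and
$\int u\cdot\nabla|\nabla u|^2\,dx$ vanish. This leaves the enstrophy
balance
\[
\frac12\frac d{dt}\|\nabla u\|_2^2+\nu\|\nabla^2u\|_2^2
=-\sum_{i,j,k}\int\partial_ku^i\,\partial_iu^j\,\partial_ku^j\,dx
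\le\int|\nabla u|^3\,dx.
\]
By \eqref{blocks}, Lemma~\ref{cubic} applies to $f=\nabla u(t)$ with
$\varepsilon=\nu/4$. The terms $\nu\|\nabla^2u\|_2^2$ cancel, and on
$[s,\beta)$ we obtain
\begin{equation}\label{gron}
\frac d{dt}\|\nabla u\|_2^2\le\Bigl(6A+\frac\nu2\Bigr)\|\nabla u\|_2^2.
\end{equation}
Hence $\|\nabla u(t)\|_2$ stays bounded as $t\to\beta-$, a contradiction.
\end{proof}

\section{Supplement: the other criteria of Cheskidov and Shvydkoy}
\label{s:more}

The derivation of \eqref{gron} takes place at a fixed time, so the $a_q$
may depend on $t$. The smallest admissible choice is
\[
a_q(t)=\Bigl(\|\nabla u_q(t)\|_\infty-\frac\nu4\,4^q\Bigr)_+ .
\]
It leads to the following version of a criterion of Cheskidov and Dai
\cite{CD}. The logarithmic count of active frequencies in the proof
follows their approach.

\begin{proposition}\label{more}
Let $u$ be a Leray--Hopf solution on $[0,T]$. Suppose that for every
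$t\in(0,T]$ there is $s\in(0,t)$ with
\[
\limsup_{q\to\infty}\int_s^ta_q(\tau)\,d\tau<\frac1{10}.
\]
Then $u$ is regular on $(0,T]$.
\end{proposition}

\begin{proof}
Otherwise take $\alpha,\beta$ from Leray's alternative. Choose
$s\in(\alpha,\beta)$ and $Q$ such that
$\int_s^\beta a_q\,d\tau\le\frac1{10}$ for all $q\ge Q$. The finitely many
$a_q$ with $q<Q$ are bounded in time, by \eqref{bern} and
$u\in L^\infty(0,T;L^2)$. For $t\in[s,\beta)$ let
\[
M(t)=1+\max_{s\le\tau\le t}\|\nabla u(\tau)\|_2^2.
\]
Below, $C_1$ and $C_2$ do not depend on $t$. By \eqref{bern},
$\|\nabla u_q\|_\infty\le C2^{3q/2}M(t)^{1/2}$ on $[s,t]$. So $a_q$
vanishes on $[s,t]$ once $2^q\ge16C^2\nu^{-2}M(t)$, and at most
$\log_2M(t)+C_1$ indices contribute to $A=\sum_qa_q$ there. Integrating
\eqref{gron} gives
\[
\ln M(t)\le C_2+\tfrac6{10}\log_2M(t).
\]
Since $\frac6{10}<\ln2$, the function $M$ is bounded on $[s,\beta)$, a
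contradiction.
\end{proof}

The remaining results of \cite{CS}, numbered as in the arXiv version, now
follow with the same constant $c=1/(8b)$.

First, suppose that
$\limsup_{q}\operatorname*{ess\,sup}_t2^{-q}\|u_q(t)\|_\infty<c\nu$. Then
$a_q=0$ almost everywhere for all large $q$, so $u$ is regular. This gives
Lemma~3.2 and Corollary~3.3 of \cite{CS}.

Second, let $2<r<\infty$ and $r'=r/(r-1)$. Young's inequality gives
$(x-y)_+\le\frac1r\,x^r(r'y)^{1-r}$ for $x\ge0$ and $y>0$. With
$x=b\,2^q\|u_q\|_\infty$ and $y=\frac\nu4\,4^q$, it yields
\[
a_q\le\frac{(4b)^r}{4r\,(r'\nu)^{r-1}}
\Bigl(2^{q(\frac2r-1)}\|u_q\|_\infty\Bigr)^r.
\]
Suppose that for every $t\in(0,T]$ there is $s\in(0,t)$ with
\[
\limsup_{q\to\infty}\int_s^t
\Bigl(2^{q(\frac2r-1)}\|u_q\|_\infty\Bigr)^r\,d\tau<c^r(r'\nu)^{r-1}.
\]
Then $\limsup_q\int_s^ta_q\,d\tau\le2^{-r}/(4r)<\frac1{10}$, so $u$ is
regular. This is Lemma~4.1 of \cite{CS}. By absolute continuity of the
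integral, it covers every Leray--Hopf solution in
$L^r(0,T;B^{2/r-1}_{\infty,\infty})$, which is Theorem~4.2 of \cite{CS}.

\end{document}
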